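\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}_2}
\newcommand{\cb}{\mathrm{cb}}

\title[Matrices in the quantum annulus]{The exact spectral constant for large matrices in the quantum annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The spectral constant of the quantum annulus of type $r$ is now known to be $2$. We sharpen this to an exact formula for matrices of a given size $N$. For even $N$ the constant is
$$2\prod_{j\ge1}\left(\frac{1+r^{-4jN}}{1+r^{-(4j-2)N}}\right)^2,$$
and there is a similar product for odd $N$. The formula holds for each $r>1$ once $N$ is large, and for every $N$ once $r$ exceeds an absolute constant. It is the same for scalar and for matrix valued functions.

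The method is to show that a function which is nearly extremal for an $N\times N$ matrix is close to $z^{\lfloor N/2\rfloor}+w^{\lceil N/2\rceil}$ on the hyperbola $zw=1/r^2$, and then to extend it to the bidisk using a pair of Blaschke products.
\end{abstract}
\maketitle

\section{Introduction}
For $r>1$, the \dfn{annulus} $\mathbb{A}_r$ consists of the complex numbers with modulus in $(1/r,r)$, and the \dfn{quantum annulus} $Q\mathbb{A}_r$ consists of the invertible operators $T$ with $\|T\|,\|T^{-1}\|<r$. The \dfn{spectral constant} $K(r)$ is the supremum of $\|f(T)\|$ over $T\in Q\mathbb{A}_r$ and analytic $f$ bounded by $1$ on $\mathbb{A}_r$. Restricting $T$ to $N\times N$ matrices gives the \dfn{spectral constant at level $N$}, written $K_N(r)$. If $f$ may take matrix values of any size, we write $K_N^{\cb}(r)$.

Shields \cite{shields} proved that $K(r)$ is finite. Bounds independent of $r$ were found by Badea, Beckermann and Crouzeix \cite{bbc} and by Crouzeix and Greenbaum \cite{cg}, and Tsikalas \cite{tsikalas} showed that $K(r)\ge2$. Pascoe \cite{pascoe} proved that $K(r)\le2+O(1/r^2)$; see also \cite{crouzeixqa}. The equality $K(r)=2$ is due to Jin \cite{jin} and to Lorist and Schwenninger \cite{ls}. Putinar and Tsikalas \cite{pt}, building on OpenAI's proof of the complete Crouzeix inequality \cite{oai}, extended it to matrix valued functions. Thus $K_N(r)\le K_N^{\cb}(r)\le2$.

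Let $N\ge2$ and put
$$m=\lfloor N/2\rfloor,\quad n=\lceil N/2\rceil,\quad q=r^{-4},\quad
\kappa_N(r)=2\prod_{j\ge0}\frac{(1+q^{(j+1)N})^2}{(1+q^{jN+m})(1+q^{jN+n})}.$$
We prove that for each $r_0>1$ there is an $R$ such that
$$K_N(r)=K_N^{\cb}(r)=\kappa_N(r)\quad\textrm{ whenever } r\ge r_0\textrm{ and } r^N\ge R.$$
In particular, as $r\to\infty$ or as $N\to\infty$,
$$K_N^{\cb}(r)=2-\frac{2}{r^{4m}}-\frac{2}{r^{4n}}+O\left(\frac1{r^{8m}}\right).$$
So at each level the error term in Pascoe's estimate is negative, and we know its exact value for large $r$.

\subsection{The hyperbola and the lower bound}
Put $c=r^{-2}$. As in \cite{pascoe}, we identify $\mathbb{A}_r$ with the \dfn{conservative hyperbola} $\mathbb{H}_r=\{(z,w)\in\mathbb{D}^2: zw=c\}$, and $T$ with $(Z,W)=(T/r,T^{-1}/r)$. The boundary $\Gamma$ consists of the circles $\Gamma_+=\{|z|=1\}$ and $\Gamma_-=\{|w|=1\}$. We call a function \dfn{inner} if it is analytic on $\mathbb{H}_r$ and across $\Gamma$, and unimodular on $\Gamma$.

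Consider
$$\Phi=(z^m+w^n)\prod_{j\ge0}
\frac{(1+c^{m+(2j+1)N}z^N)(1+c^{n+(2j+1)N}w^N)}{(1+c^{n+2jN}z^N)(1+c^{m+2jN}w^N)}.$$
On $\Gamma_+$ we have $w^N=c^N\bar z^N$ and $z^m+w^n=z^m(1+c^n\bar z^N)$, so apart from $z^m$ the factors of the numerator are the conjugates of those of the denominator. The same happens on $\Gamma_-$, and so $\Phi$ is inner.

Let $T$ be the cyclic shift on $\mathbb{C}^N$ with $m$ consecutive weights $r$ followed by $n$ weights $1/r$. Then $Z^m=W^n$ has norm $1$, $Z^N=c^n$ and $W^N=c^m$. Hence $\Phi(T)=\kappa_N(r)Z^m$. Since $T$ is a limit of matrices in $Q\mathbb{A}_r$,
\begin{equation}\label{lower}
K_N(r)\ge\kappa_N(r)\ge 2-2(q^m+q^n).
\end{equation}
This is a finite form of the weighted shift example of Tsikalas \cite{tsikalas}, with his function $z^m+w^m$ corrected to be inner.

\subsection{Conventions}
Let $e_k=z^k$ and $e_{-k}=w^k$ for $k\ge0$. For $g=\sum g_ke_k$, let $g_+$ and $g_-$ be the sums over $k>0$ and $k<0$. The functions with $\|g\|_1=\sum|g_k|<\infty$ form a Banach algebra $\cW$. We write $\|g\|_\pm$ for the sum of the moduli of the Fourier coefficients of $g|_{\Gamma_\pm}$, so that $\|g\|_\pm\le\|g\|_1\le\|g\|_++\|g\|_-$. Each circle is given mass one. The $e_k$ are then orthogonal in $L^2(\Gamma)$, with $\|e_k\|_\Gamma^2=\omega_k:=1+q^{|k|}$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm, and it is the norm used in $L^2(\Gamma)$.

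Sections \ref{sec:near} and \ref{sec:ext} concern a fixed sequence of pairs $(r,N)$ with $r\ge r_0$ and $r^N\to\infty$. Every object depends on the suppressed index, the symbols $O$ and $o$ refer to this sequence, and assertions are made for all sufficiently late terms. Put
$$\delta=c^m,\qquad \rho=q^m+q^n\in[\delta^2,2\delta^2],\qquad\kappa=\kappa_N(r).$$
Note that $1/(1-c)=O(1)$, that $q/m\to0$, and that $N^a\delta^b\to0$ for all $a,b>0$.

We use the dilation theorems of Sz.-Nagy and And\^o, Arveson's extension theorem and Paulsen's similarity theorem, all found in \cite{paulsen}. We also use Garabedian's theorem \cite{garabedian} (see \cite[Chapter 5]{fisher}): an analytic function of least supremum norm taking given values at $N$ distinct points of an annulus is a constant multiple of an inner function with at most $N$ zeros. Thus:
\begin{itemize}
\item[(G)] If $T\in Q\mathbb{A}_r$ is $N\times N$ with distinct eigenvalues and $|g|\le1$, then $g(T)=tf(T)$, where $0\le t\le1$ and $f$ is inner with at most $N$ zeros.
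\end{itemize}
That inner functions suffice for this problem was noted by McCullough and Pascoe \cite{mp}.

\section{Nearly extremal matrices on quantum hyperbolae}\label{sec:near}
In this section $T\in Q\mathbb{A}_r$ is $N\times N$ with distinct eigenvalues, and functions are analytic across $\Gamma$. Given unit vectors $x,y\in\mathbb{C}^N$, write
\begin{align*}
\ell(g)&=\ip{g(T)x}{y},& p(g)&=\ip{g(T)x}{x},\\
\ell'(g)&=\ip{g(T)y}{x},& p'(g)&=\ip{g(T)y}{y},
\end{align*}
and $\ell_k=\ell(e_k)$, and likewise for the others.

The next proof begins with the argument of \cite{oai}, which was carried to the annulus in \cite{pt}. We keep the terms that it discards and then add a rank count.

\begin{theorem}\label{pair}
Let $F$ be $d\times d$ matrix valued, with operator norm at most $1$ on $\Gamma$ and $\|F(T)\|\ge\kappa$. Then $\|F(T)\|\le2$. Moreover, there are unit vectors $x,y\in\mathbb{C}^N$ and a scalar function $g$ with $|g|\le1$, equal to $F$ if $d=1$, such that $\re\ell(g)\ge2-O(\delta^2)$ and
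\begin{equation}\label{budget}
|\ell_0|^2+\sum_{k\ne0}\left[\frac{q^{|k|}}{\omega_k}|\ell_k|^2+|\ell'_k|^2+\Big(\frac2{\omega_k}-1\Big)(|p_k|^2+|p'_k|^2)\right]\le(4+o(1))\rho.
\end{equation}
\end{theorem}
\begin{proof}
Put $\gamma=\|F(T)\|$. Choose unit vectors $\mathbf x=(x_a)$ and $\mathbf y=(y_a)$ in $(\mathbb{C}^N)^d$ with $F(T)\mathbf x=\gamma\mathbf y$ and $F(T)^*\mathbf y=\gamma\mathbf x$. Let $L_k,M_k,P_k,Q_k$ be the matrices with $(a,b)$ entries
$$\ip{y_a}{e_k(T)x_b},\quad\ip{x_a}{e_k(T)y_b},\quad\ip{x_a}{e_k(T)x_b},\quad\ip{y_a}{e_k(T)y_b}.$$
For $|\zeta|=1$ the Poisson kernel $2\re(1-\bar\zeta Z)^{-1}-1$ is positive. The Gram matrix of the vectors $x_a,y_a$ with respect to it is therefore a positive $2\times2$ block matrix. In such a matrix, the squared Hilbert--Schmidt norm of an off-diagonal block is at most the average of those of the diagonal blocks. Integrating in $\zeta$, and adding the same inequality for $W$, gives
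\begin{equation}\label{poisson}
2|L_0|^2+\sum_{k\ne0}(|L_k|^2+|M_k|^2)\le\sum_k(|P_k|^2+|Q_k|^2).
\end{equation}
This holds for arbitrary vectors $\mathbf x,\mathbf y$.

Let $L=\sum L_ke_k/\omega_k$, so that $\ip{G(T)\mathbf x}{\mathbf y}=\ip GL_\Gamma$ for matrix functions $G$. Define $P$ and $Q$ similarly. Then
\begin{equation}\label{test}
\ip{FG}{L}_\Gamma=\gamma\ip GP_\Gamma,\qquad\ip{GF}{L}_\Gamma=\gamma\ip GQ_\Gamma.
\end{equation}
Hence $\|L-\gamma FP\|_\Gamma^2\le\|L\|_\Gamma^2-\gamma^2\|P\|_\Gamma^2$ and $\|L-\gamma QF\|_\Gamma^2\le\|L\|_\Gamma^2-\gamma^2\|Q\|_\Gamma^2$. Add these and use \eqref{poisson}. With $\lambda^2=|P_0|^2+|Q_0|^2$, the result is
\begin{multline}\label{star}
\|L-\gamma FP\|_\Gamma^2+\|L-\gamma QF\|_\Gamma^2+3|L_0|^2\\
+\sum_{k\ne0}\left[\frac{2q^{|k|}}{\omega_k}|L_k|^2+2|M_k|^2+\Big(\frac{\gamma^2}{\omega_k}-2\Big)(|P_k|^2+|Q_k|^2)\right]\le\Big(2-\frac{\gamma^2}2\Big)\lambda^2.
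\end{multline}
This forces $\gamma\le2$, and by \eqref{lower} the right side is at most $4\rho\lambda^2$. For $k\neq0$ the numbers $\gamma^2/\omega_k-2$ are bounded below by a positive constant. So, in $L^2(\Gamma)$,
\begin{equation}\label{LFP}
L=FP_0+O(\delta\lambda)=Q_0F+O(\delta\lambda).
\end{equation}

Multiplying $F$ on each side by a constant unitary, we may assume that $P_0$ and $Q_0$ are diagonal, with entries $s_1\ge s_2\ge\cdots$ and $t_1\ge t_2\ge\cdots$. Both have trace $1$ and rank at most $N$. From $\gamma\|Q\|_\Gamma\le\|L\|_\Gamma$ and \eqref{LFP} we get $\lambda=O(|P_0|)=O(\sqrt Ns_1)$.

We claim that $s_2\le\delta^{1/10}s_1$. Suppose that this fails along a subsequence. Let $\tilde F$ be the first two columns of $F$. Let $\tilde L$ and $\tilde L_k$ be the first two columns of $L$ and $L_k$, with column $b$ divided by $s_b$. Put $\eta=\sqrt N\delta^{9/10}$. By \eqref{LFP} and \eqref{test}, $\|\tilde L-\tilde F\|_\Gamma=O(\eta)$ and $\ip{\tilde F}{\tilde L}_\Gamma=2\gamma$. So the numbers $\mu_k=|\tilde L_k|^2/\omega_k$ have sum $4+o(1)$. By \eqref{star}, $\sum q^{|k|}\mu_k=O(\eta^2)$, so those with $|k|<4m/5$ have sum $O(\eta^2\delta^{-8/5})=o(1)$.

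For columns $H$, and rows $G$ with entries in the span of $e_{-N},\dots,e_N$, consider the bilinear form
$$\ip{HG}{\tilde L}_\Gamma=\Big\langle\sum_{b=1}^2s_b^{-1}G_b(T)x_b,\ \sum_{a=1}^dH_a(T)^*y_a\Big\rangle.$$
Its rank is at most $N$. Since $\tilde F$ is contractive and $\sup|G|=O(\sqrt N\|G\|_\Gamma)$, its norm with respect to $L^2(\Gamma)$ is at most $1+O(\sqrt N\eta)$. Its squared Hilbert--Schmidt norm is thus at most $(1+o(1))N\le(3+o(1))m$. On the other hand, testing on the orthonormal functions $e_j/\sqrt{\omega_j}$ shows that it is at least
$$\sum_{k\ne0}\mu_k\sum_{j=0}^{\min(|k|,N)}\frac1{\omega_j\omega_{|k|-j}}
\ge\sum_{|k|\ge4m/5}\mu_k\Big(\frac{4m}5-\frac{2q}{1-q}\Big)=\Big(\frac{16}5-o(1)\Big)m.$$
Here we used $\sum_{j\ge0}(1-1/\omega_j)\le\frac12+\frac q{1-q}$. This contradiction proves the claim.

It follows that $s_1=1-o(1)$. The same argument with rows gives $t_1=1-o(1)$, and so $\lambda^2=2-o(1)$. By \eqref{LFP}, the rest of the first row and first column, after the $(1,1)$ entry is removed, has norm $O(\delta)$ for both $F$ and $L$. Taking $G$ to be the first matrix unit in \eqref{test} now gives
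$$\ip{F_{11}(T)x_1}{y_1}=\gamma s_1+O(\delta^2)=\gamma t_1+O(\delta^2).$$
Take $g=F_{11}$, $x=x_1/\sqrt{s_1}$ and $y=y_1/\sqrt{t_1}$. The $(1,1)$ entries in \eqref{star} give \eqref{budget}.
\end{proof}

We next identify the nearly extremal inner functions. Let $U_+$ and $U_-$ be unitary dilations of $Z$ and $W$. By a \dfn{symmetry} we mean a composition of the exchange of $z$ and $w$, a rotation $(z,w)\mapsto(e^{i\theta}z,e^{-i\theta}w)$, and multiplication of $f$ and $y$ by a unimodular constant.

\begin{theorem}\label{shape}
Let $x,y$ be unit vectors satisfying \eqref{budget}. Let $f$ be inner with at most $N$ zeros, and suppose that $\re\ell(f)\ge2-O(\delta^2)$. Then
\begin{enumerate}
\item[(a)] $\sum|\ell_k-\bar f_k|^2+\sum q^{|k|}|f_k|^2=O(\delta^2)$,
\item[(b)] $f_\pm(U_\pm)x=y+O(\delta)$ and $f_\pm(U_\pm)^*y=x+O(\delta)$,
\item[(c)] after a symmetry, $\|f-z^m-w^n\|_1=o(1)$.
\end{enumerate}
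\end{theorem}
\begin{proof}
We have $\sum\omega_k|f_k|^2=2$, and $\sum|\ell_k|^2\le2+O(\delta^2)$ by \eqref{poisson} and \eqref{budget}. Expanding the left side of (a) proves it.

By (a), on $\Gamma_\pm$ the function $f-f_\pm$ has $L^2$ norm $O(\delta)$. Also, since $c^{|k|}|f_k|=O(\min(\delta,c^{|k|}))$,
\begin{equation}\label{tail}
\|f-f_\pm\|_\pm=O(N\delta).
\end{equation}
So on $\Gamma_\pm$ the function $|f_\pm|^2-1$ has mean $O(\delta^2)$ and $L^2$ norm $O(\delta)$. By \eqref{budget}, the spectral measures of $U_\pm$ at $x$ and at $y$ have densities $1+O(\delta)$ in $L^2$. Hence $f_\pm(U_\pm)x$ and $f_\pm(U_\pm)^*y$ have norm $1+O(\delta^2)$. As $\ell(f_+)+\ell(f_-)=\ell(f)-f_0\ell_0$, we get $\re\ell(f_\pm)=1+O(\delta^2)$, and (b) follows. By compression, (b) also holds with $f_\pm(T)$ in place of $f_\pm(U_\pm)$.

For (c) we need a sharp form of (a). Let $m/2\le k\le N$. The function
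$$z^kf_-=\sum_{1\le j\le k}c^jf_{-j}z^{k-j}+c^k\sum_{j>k}f_{-j}w^{j-k}$$
has constant term $c^kf_{-k}$, and its coefficients have $\ell^2$ norm $O(\delta^{1/2})$. Thus $p(z^kf_-)=c^kf_{-k}+O(\delta^{3/2})$. By von Neumann's inequality, applied to each sum, its value at $T$ has norm $O(N\delta^{1/2})$. By (b), $Z^ky$ and $Z^{*k}x$ are then $O(N\delta^{1/2})$ too. Substitute (b) into $\ell'_k=\ip y{Z^{*k}x}=\ip{Z^ky}x$. Together with (a), this shows that each of the four numbers
$$c^k\bar\ell_{-k},\qquad\ell'_k,\qquad p(z^kf_+),\qquad p'(z^kf_+)$$
equals $c^kf_{-k}+O(N\delta^{3/2})$. Since $|f_+|\le1+o(1)$, duality in $H^2(\mathbb{D})$ gives
$$\sum_{k\ge m/2}|p(z^kf_+)|^2\le(1+o(1))\sum_{k\ge m/2}|p_k|^2,$$
and likewise for $p'$. All this holds with $z$ and $w$ exchanged. For $|k|\ge m/2$ we have $\omega_k=1+O(\delta)$. So each of the four terms in the bracket of \eqref{budget} contributes at least $\sum_{m/2\le|k|\le N}q^{|k|}|f_k|^2-o(\delta^2)$. As $q^N\le\delta^4$, we conclude that
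\begin{equation}\label{sharp}
\sum_{|k|\ge m/2}q^{|k|}|f_k|^2\le\rho+o(\delta^2).
\end{equation}

Let $j_+$ and $j_-$ be the winding numbers of $f$ on $\Gamma_+$ and $\Gamma_-$, in the variables $z$ and $w$. Then $j_++j_-\le N$, and
$$j_\pm=\sum_{k>0}k(|f_{\pm k}|^2-q^k|f_{\mp k}|^2)=\sum_{k\ge m/2}k|f_{\pm k}|^2+o(1),\qquad\sum_{k\ge m/2}|f_{\pm k}|^2=1-O(\delta).$$
For all integers $j,k$ we have the elementary inequality
$$q^k\ge q^j-(1-q)q^j(k-j)+(1-q)^2q^k\mathbf 1_{k<j}.$$
Take $j=j_\pm$, sum against $|f_{\pm k}|^2$, and use \eqref{sharp}:
$$(1-o(1))(q^{j_+}+q^{j_-})+(1-q)^2\sum_\pm\ \sum_{m/2\le k<j_\pm}q^k|f_{\pm k}|^2\le\rho+o(\delta^2).$$
By convexity, $q^{j_+}+q^{j_-}\ge\rho+(1-q)^2\delta^2$ unless $(j_+,j_-)$ is $(m,n)$ or $(n,m)$. So we may assume that it is $(m,n)$, and then the double sum is $o(\delta^2)$.

On $\Gamma_+$ write $\bar z^{j_+}f=h+u$, where $h=\sum_{k\ge j_+}f_kz^{k-j_+}$. The coefficients of $u$ are
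\begin{itemize}
\item the $f_k$ with $m/2\le k<j_+$, which are uniformly $o(c^{m-k})$,
\item the $f_k$ with $0\le k<m/2$, which are $O(\delta^{1/2})$,
\item the $c^kf_{-k}$ with $k>0$, which are $O(\min(\delta,c^k))$.
\end{itemize}
Since $j_+\le m+1$, both $u$ and its angular derivative $\partial u$ are uniformly $o(1)$. So $|h|=1+o(1)$ on the circle, and $h$ has winding number zero. Thus $\log h$ is analytic on the closed disk. On the circle $|h+u|=1$, so $\log|h|=\re\log(1-u(\bar h+\bar u))$, and
$$\|\partial\log h\|_{L^2}=\sqrt2\,\|\partial\log|h|\|_{L^2}\le o(1)(1+\|\partial h\|_{L^2}).$$
Hence $\|\partial h\|_{L^2}=o(1)$, and $\|h-h(0)\|_1=o(1)$ by Cauchy--Schwarz. So $f_+$ is within $o(1)$ in $\cW$ of a unimodular multiple of $z^m$. The same argument applies to $f_-$ and $w^n$, and a symmetry removes the two constants.
\end{proof}

Matrix valued functions can now be eliminated. We do this by examining an optimal similarity, which is also the central object in \cite{oai2}.

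\begin{theorem}\label{scalar}
If the completely bounded norm $\beta$ of $g\mapsto g(T)$ exceeds $\kappa$, then it equals the norm of this map.
\end{theorem}
\begin{proof}
By Theorem \ref{pair}, $\beta\le2$. By Theorem \ref{pair} and (G), there are $x,y,f$ to which Theorem \ref{shape} applies. We perform the symmetry in (c). By Paulsen's theorem there is a matrix $S$ with $\beta^{-1}\le S\le1$ such that $g\mapsto Sg(T)S^{-1}$ is completely contractive. We show that $\dim\ker(S-1)\le1$ for any such $S$. It is enough to prove that
\begin{equation}\label{shrink}
\|g(T)x\|^2=1+o(1),\qquad\|Sg(T)x\|^2\le1-\frac{1-q}4+o(1),
\end{equation}
uniformly over $g$ in the span of $\{e_k:-n<k\le m,\ k\ne0\}$ with $\sum|g_k|^2=1$. Indeed, $S$ then strictly shrinks every nonzero vector of a subspace of dimension $N-1$.

Let $h_+=\sum_{k>0}\bar g_kz^{m-k}$ and $h_-=\sum_{k>0}\bar g_{-k}w^{n-k}$. The spectral densities at $x$ are $1+O(\delta)$ in $L^2$, so the squared norms of $g_\pm(U_\pm)x$ and $h_\pm(U_\pm)^*x$ are $\sum_{k>0}|g_{\pm k}|^2+o(1)$. By (b) and (c), $h_\pm(U_\pm)^*y=g_\pm(U_\pm)x+o(1)$. By compression, $h_\pm(T)^*y=g_\pm(T)x+o(1)$. Therefore
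\begin{align*}
\|g_\pm(T)x\|^2&=\ell(h_\pm g_\pm)+o(1)=\|g_\pm(U_\pm)x\|^2+o(1),\\
\ip{g_+(T)x}{g_-(T)x}&=\ell(h_-g_+)+o(1).
\end{align*}
The product $h_-g_+$ is $O(1)$ in $L^2(\Gamma)$, because on each circle one factor is uniformly $O(1)$. It involves only the $e_k$ with $-n<k<m$, and over this range $\sum|\ell_k|^2=o(1)$ by (a) and (c). This proves the first half of \eqref{shrink}.

By Arveson's theorem and the Schwarz inequality for completely positive maps, there is a positive measure $\nu$ on $\Gamma$, of mass at most $1$, such that for all analytic $h$
$$\int h\,d\nu=\ip{h(T)x}{S^2x},\qquad\|Sh(T)x\|^2\le\int|h|^2d\nu.$$
From $2-O(\delta^2)\le|\ell(f)|\le\|Sx\|\|S^{-1}y\|\le2\|Sx\|$ we get $S^2x=x+O(\delta)$. So $\int e_k\,d\nu=O(\delta)$ for $k\ne0$. Inverting the matrices $\left(\begin{smallmatrix}1&c^k\\c^k&1\end{smallmatrix}\right)$ shows that the nonconstant Fourier coefficients of $\nu|_{\Gamma_\pm}$ are $O(\delta)$. Also $Z^mx$ and $W^nx$ are $y+o(1)$, and $S\ge1/2$. Taking $h=z^m$ and $h=w^n$ gives $\nu(\Gamma_\pm)\ge1/4-o(1)$. Hence
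$$\int|g|^2d\nu\le\max_\pm\big(\nu(\Gamma_\pm)+q\nu(\Gamma_\mp)\big)+O(N\delta)\le1-\frac{1-q}4+o(1),$$
which completes the proof of \eqref{shrink}.

Applying this to $T^*$ and $S^{-1}/\beta$ gives $\dim\ker(S-\beta^{-1})\le1$. Now fix $T$, and take contractive matrix functions $F$ and unit vectors $\mathbf x,\mathbf y$ with $\ip{F(T)\mathbf x}{\mathbf y}\to\beta$. This quantity is at most $\|S\mathbf x\|\|S^{-1}\mathbf y\|$ in modulus. So the distances from $\mathbf x$ to $\mathbb{C}^d\otimes\ker(S-1)$ and from $\mathbf y$ to $\mathbb{C}^d\otimes\ker(S-\beta^{-1})$ tend to zero. We may thus take $\mathbf x=u\otimes\xi$ and $\mathbf y=v\otimes\xi'$ with unit factors. The scalar functions $\ip{Fu}v$ are bounded by $1$, and the norms of their values at $T$ tend to $\beta$.
\end{proof}

\section{Sharp extensions off hyperbolae}\label{sec:ext}
We now show that among the functions produced by Theorem \ref{shape}, the hardest one to extend to the bidisk is $\Phi$.

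\begin{theorem}\label{extend}
Let $f$ be inner, with $\|f-z^m-w^n\|_1=o(1)$ and $\sum q^{|k|}|f_k|^2=O(\delta^2)$. Then $f$ is the restriction to $\mathbb{H}_r$ of an absolutely convergent power series which is bounded by $\kappa$ on $\overline{\mathbb{D}}{}^2$.
\end{theorem}
\begin{proof}
\emph{Step 1: a normal form.}
Given small polynomials $a=\sum_{k<m}a_kz^k$ and $b=\sum_{k<n}b_kw^k$ with $a_0=b_0=:\alpha$, put $a^\sharp=\sum\bar a_kz^{m-k}$, $b^\sharp=\sum\bar b_kw^{n-k}$ and
$$A=\frac{e^{i\theta_1}z^m+a}{1+e^{i\theta_1}a^\sharp},\qquad B=\frac{e^{i\theta_2}w^n+b}{1+e^{i\theta_2}b^\sharp},\qquad D=A-B.$$
Here $A(z)$ and $B(w)$ are Blaschke products. Consider the map
$$(a,b,\theta_1,\theta_2,s,\psi)\mapsto s(A+B+D\psi)\in\cW,$$
where $\theta_1,\theta_2,s$ are real and $\psi\in\cW$ has real constant term. At the point where $s=1$ and the other variables vanish, its value is $z^m+w^n$ and its derivative is
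\begin{multline*}
a+b+(\dot s+\psi_0+i\theta_1)z^m+(\dot s-\psi_0+i\theta_2)w^n\\
+z^m(\psi_+-a^\sharp)-w^n(\psi_-+b^\sharp)+\big[z^m\psi_--w^n\psi_+\big].
\end{multline*}
Without the last bracket this is a real linear bijection onto $\cW$ with inverse $O(1)$, and its value has norm at least $\|\psi_+\|_1+\|\psi_-\|_1$. The bracket has norm at most $c(\|\psi_+\|_1+\|\psi_-\|_1)$. So the derivative is invertible with inverse $O(1)$. The second derivative is $O(1)$ on a ball of fixed radius. By the inverse function theorem,
\begin{equation}\label{normal}
f=s(A+B+D\psi),\qquad\|a\|_1+\|b\|_1+\|\psi\|_1+|s-1|=o(1).
\end{equation}
After a rotation and multiplication by a unimodular constant, $\theta_1=\theta_2=0$. We keep this normalization.

\emph{Step 2: the pair $(a,b)$ determines $s$ and $\psi$.}
Put $\sigma=s^{-2}$, $v_+=\bar AB|_{\Gamma_+}$ and $v_-=\bar BA|_{\Gamma_-}$. The condition $|f|=1$ reads
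\begin{equation}\label{unimod}
|1+v_\pm\pm(1-v_\pm)\psi|^2=\sigma\quad\textrm{on }\Gamma_\pm.
\end{equation}
Regard this as an equation with values in the pairs of real functions with absolutely convergent Fourier series. Its derivative in $(\psi,\sigma)$ at $v_\pm=0$, $\psi=0$, $\sigma=1$ is $(\pm2\re\psi-\dot\sigma)|_{\Gamma_\pm}$. The means of these two functions are $\pm2\psi_0-\dot\sigma$, and for $k>0$ their $k$th Fourier coefficients are $\pm(\psi_{\pm k}+c^k\bar\psi_{\mp k})$. So this derivative is also invertible with inverse $O(1)$. Hence, on balls of fixed radius, \eqref{unimod} has a unique solution $(\psi,\sigma)$, whose first two derivatives with respect to $v_\pm$ are $O(1)$.

Let $X=\|A\|_-+\|B\|_+=o(1)$, $G(z)=\overline{B(c\bar z)}$ and $H(w)=\overline{A(c\bar w)}$. Then $\bar v_+=AG$ on $\Gamma_+$ and $\bar v_-=BH$ on $\Gamma_-$, while $\|AG\|_-$ and $\|BH\|_+$ are $O(X^2)$. The constant term of $BH-AG$ is zero. Since $\psi=O(X)$, equation \eqref{unimod} says that $2\re(v_\pm\pm\psi)-(\sigma-1)=O(X^2)$. Inverting the derivative gives
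\begin{equation}\label{psi}
\psi=BH-AG+O(X^2)\quad\textrm{in }\cW.
\end{equation}
On $\Gamma_+$ it follows that $f/s=A+B-A^2G+O(X^2)$. The part of the right side with frequencies $\le0$ is $\alpha+B+O(X^2)$, and $\|\alpha+B\|_+\ge\|B\|_+$. The same part of the left side is $O(N\delta)$, as in \eqref{tail}. Arguing likewise on $\Gamma_-$, we get
$$X=O(\Delta),\qquad\Delta:=N\delta.$$

We now let $(a,b)$ vary over the convex set where $\|a\|_1,\|b\|_1\le1/2$ and $\|a\|_-+\|b\|_+\le C\Delta$. For a suitable constant $C$ it contains the pair in \eqref{normal}. Define $(\psi,\sigma)$ on this set by \eqref{unimod}, and mark values at $(a,b)=0$ by a superscript $0$. Put
$$\varepsilon^2=\sum_kq^k(|a_k|^2+|b_k|^2),$$
and give the space of pairs the norm $\varepsilon/\delta$. Write $\cO(t)$ for a function of $(a,b)$ which is $O(t)$ on this set together with its first two derivatives. Only $k\le m$ occur, so Cauchy--Schwarz gives
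$$\|a\|_1+\|b\|_1=O(\varepsilon/\delta),\qquad\|a\|_-+\|b\|_+=O(\Delta\varepsilon/\delta).$$
Thus $A,B$ are $\cO(1)$, while $A|_{\Gamma_-}$, $B|_{\Gamma_+}$, $\alpha$, $G$, $H$, $v_\pm$ and $\psi$ are $\cO(\Delta)$. By the product rule, the derivation of \eqref{psi} gives it with error $\cO(\Delta^2)$. Below, estimates containing $o$ refer to the pair in \eqref{normal}.

\emph{Step 3: the value of $s^0$.}
On $\mathbb{H}_r$ we have $D^0=z^m-w^n$, $z^N-c^n=z^nD^0$ and $w^N-c^m=-w^mD^0$. Summing geometric series, any $g\in\cW$ which is a series in $z^N$ and $w^N$ with real coefficients can be written as
\begin{equation}\label{divide}
g=t+D^0\varphi,\qquad|t|+\|\varphi\|_1=O(\|g\|_1),
\end{equation}
where $t$ and the coefficients of $\varphi$ are real. The infinite product in $\Phi$ is such a series. It is $1+O(\delta)$, and it equals $\kappa/2$ where $D^0=0$. Hence $\Phi=\frac\kappa2(z^m+w^n+D^0\psi)$, where $\psi=O(\delta)$ has real coefficients. By the uniqueness in Step 2,
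$$s^0=\kappa/2.$$

\emph{Step 4: the gain in $s$.}
Add the means of \eqref{unimod} over the two circles. The means of $\pm\psi$ cancel. We have $\pm\psi=-\bar v_\pm+\cO(\Delta^2)$ on $\Gamma_\pm$, and the means of $v_\pm$ and $v_\pm^2$ are $|\alpha|^2$ and $|\alpha|^4$. This yields
$$\sigma=1+2|\alpha|^2+2\|A\|^2_{L^2(\Gamma_-)}+2\|B\|^2_{L^2(\Gamma_+)}+\mathcal R,\qquad\mathcal R=\cO(\Delta^3).$$
Let $\zeta=e^{2\pi i/N}$. The symmetry $f\mapsto\zeta^{-m}f(\zeta z,\bar\zeta w)$ acts by $a_k\mapsto\zeta^{k-m}a_k$ and $b_k\mapsto\zeta^{n-k}b_k$. By uniqueness it preserves $\sigma$, and hence $\mathcal R$. It fixes no nonzero pair, so the derivative of $\mathcal R$ at $0$ vanishes. Consequently
$$\mathcal R-\mathcal R^0=O(\Delta^3\varepsilon^2/\delta^2)=o(\varepsilon^2).$$

On $\Gamma_-$ we have $A-z^m=(a-z^ma^\sharp)(1-a^\sharp+O(|a^\sharp|^2))$. The first factor has squared $L^2$ norm $\sum(q^k+q^{2m-k})|a_k|^2$, and $|a^\sharp|^2=o(\varepsilon/\delta)$. The coefficient of $z^m$ in $(a-z^ma^\sharp)(1-a^\sharp)$ is $-\sum|a_k|^2$. So
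$$\|A\|^2_{L^2(\Gamma_-)}=q^m+\sum_k(q^k-2q^m+q^{2m-k})|a_k|^2+o(\varepsilon^2),$$
and similarly for $B$. Discarding $2|\alpha|^2$, we obtain
\begin{equation}\label{gain}
s\le\frac\kappa2\Big(1-\sum_kq^k\big[(1-q^{m-k})^2|a_k|^2+(1-q^{n-k})^2|b_k|^2\big]+o(\varepsilon^2)\Big).
\end{equation}

\emph{Step 5: dividing $\psi$ by $D$.}
By \eqref{psi},
$$\tau:=\psi+D(G+H-\bar\alpha)=A(H-\bar\alpha)-B(G-\bar\alpha)+\cO(\Delta^2).$$
Put
$$\tau_1=\sum_{0<k<m}q^k\bar a_kz^{m-k},\qquad\tau_2=\sum_{0<k<n}q^k\bar b_kw^{n-k}.$$
Both are $O(\varepsilon)$ in $\cW$. We claim that $\tau=\tau^0+\tau_1-\tau_2+o(\varepsilon)$ in $\cW$.

A term $\cO(\Delta^2)$ differs from its value at $0$ by $O(\Delta^2\varepsilon/\delta)=o(\varepsilon)$. On $\Gamma_-$ the product $A(H-\bar\alpha)$ is such a term, and $\|\tau_1\|_-=o(\varepsilon)$. On $\Gamma_+$ we have, in the norm $\|\cdot\|_+$,
$$H-\bar\alpha=\overline{A(qz)}-\bar\alpha=q^m\bar z^m+\bar z^m\tau_1+o(\varepsilon).$$
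Since $\|A-z^m\|_1$ is both $o(1)$ and $O(\varepsilon/\delta)$, we get $A(H-\bar\alpha)=q^m+\tau_1+o(\varepsilon)$ there. The term $B(G-\bar\alpha)$ is treated in the same way, and the claim follows.

By uniqueness, $\psi^0$ is a series in $z^N$ and $w^N$ with real coefficients. So is $D^0(G^0+H^0)=c^nz^N-c^mw^N+q^m-q^n$. Thus \eqref{divide} applies to $\tau^0=O(\Delta^2)$, and gives $\tau^0=t+D^0\varphi^0=t+D\varphi^0+o(\varepsilon)$. Altogether,
$$f=s(Y+D\chi),\qquad Y=A+B+tD+D^2\varphi,\qquad\chi=\tau_1-\tau_2+o(\varepsilon),$$
where $t=o(1)$ is real and $\varphi=\varphi^0-G-H+\bar\alpha$ is $o(1)$ in $\cW$.

\emph{Step 6: the extension.}
Extend $A,B,\varphi,\chi$ to the bidisk by their series in the $e_k$, and extend $D$ and $Y$ by the formulas defining them. On the torus $|A|=|B|=1$, so $|A+B+tD|^2=4-(1-t^2)|D|^2$. Hence
$$|Y|\le2-\big(\tfrac14-o(1)\big)|D|^2,\qquad|Y|=2+O(|D|^2).$$

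We add a polynomial vanishing on $\mathbb{H}_r$ in order to average out the effect of $\chi$. For $1\le j\le m$ and $h\in\mathbb{C}$, we have on the torus
$$\frac{(c^j-z^jw^j)(\bar hc^jz^{m-j}+hw^{n-j})}{1-q^j}
=z^m\frac{\bar hc^j(c^j\bar z^j-w^j)}{1-q^j}+w^n\frac{h(c^j\bar w^j-z^j)}{1-q^j}.$$
The real parts of the two fractions on the right add up to $-\re(hz^j)$. Exchanging the roles of the variables produces $-\re(hw^j)$. The functions $|\tau_i|^2$ are trigonometric polynomials of degree less than $m$, and the moduli of their coefficients have sum $O(\varepsilon^2)$. So there is a polynomial $J$, divisible by $zw-c$, such that on the torus $J=z^mE_1+w^nE_2$ with $E_i=O(\varepsilon^2)$, and $E=E_1+E_2$ satisfies
$$\re E=2\Lambda-2|\tau_1|^2-2|\tau_2|^2,\qquad\Lambda=\sum_{k\ge1}q^{2k}(|a_k|^2+|b_k|^2).$$

Let $\hat f=s(Y+J+D\chi)$, which extends $f$. On the torus, $z^m$ and $w^n$ are both $Y/2+O(|D|)+o(1)$. So $Y+J=Y(1+E/2)+O(\varepsilon^2|D|)+o(\varepsilon^2)$, and
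\begin{align*}
|\hat f|/s&\le2+\re E+|D|\big(|\tau_1|+|\tau_2|+o(\varepsilon)\big)-\big(\tfrac14-o(1)\big)|D|^2+o(\varepsilon^2)\\
&\le2+\re E+(|\tau_1|+|\tau_2|)^2+o(\varepsilon^2)\\
&\le2(1+\Lambda)+o(\varepsilon^2).
\end{align*}
It remains to compare the loss $\Lambda$ with the gain in \eqref{gain}. For $j\in\{m,n\}$ and $0\le k<j$, one of $q^k$ and $q^{j-k}$ is at most $\delta$. Hence
$$(1-q^{j-k})^2-q^k\mathbf 1_{k\ge1}\ge(1-q)^2-o(1).$$
Therefore $|\hat f|\le\kappa\big(1-((1-q)^2-o(1))\varepsilon^2\big)\le\kappa$ on the torus, and so on the bidisk.
\end{proof}

\section{The formula}
The preceding theorems combine to give our main result.

\begin{theorem}\label{main}
For each $r_0>1$ there is an $R$ such that
$$K_N(r)=K_N^{\cb}(r)=\kappa_N(r)$$
whenever $r\ge r_0$, $N\ge2$ and $r^N\ge R$.
\end{theorem}
\begin{proof}
By \eqref{lower}, we need only show that $K_N^{\cb}(r)\le\kappa_N(r)$. Suppose that no $R$ works. Then there is a sequence with $r\ge r_0$ and $r^N\to\infty$, along which we have $N\times N$ matrices $T\in Q\mathbb{A}_r$ and contractive matrix functions $F$ with $\|F(T)\|>\kappa$. Taking a Fej\'er mean of $F$ and perturbing $T$, we may assume that $F$ is a Laurent polynomial and that $T$ has distinct eigenvalues.

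By Theorem \ref{scalar} there is a scalar $f$ with $|f|\le1$ and $\|f(T)\|>\kappa$. By (G) we may take $f$ to be inner with at most $N$ zeros. By Theorem \ref{pair} with $d=1$ and Theorem \ref{shape}, after a symmetry $f$ satisfies the hypotheses of Theorem \ref{extend}. Let $\hat f$ be the resulting extension. And\^o's inequality gives
$$\|f(T)\|=\|\hat f(Z,W)\|\le\kappa,$$
a contradiction.
\end{proof}

\subsection{Further remarks}
The constants $K_N^{\cb}(r)$ are nondecreasing in $N$, and $\kappa_N(r)<2$. So Theorem \ref{main} shows that for each $r>1$ there is a $C_r>0$ such that, for all $N\ge2$,
$$2-4r^{-4\lfloor N/2\rfloor}\le K_N(r)\le K_N^{\cb}(r)\le2-C_r\,r^{-4\lfloor N/2\rfloor}.$$

By Agler's Pick theorem \cite{am}, the least norm of a function on the bidisk which agrees with $f$ at $N$ distinct points is the supremum of $\|f(Z,W)\|$ over commuting $N\times N$ contractions with those joint eigenvalues. For points of $\mathbb{H}_r$, such pairs come from limits of matrices in $Q\mathbb{A}_r$. So in the range of Theorem \ref{main}, any $N$ values of an analytic function bounded by $1$ on $\mathbb{H}_r$ are interpolated by one bounded by $\kappa_N(r)$ on $\mathbb{D}^2$. The values of $\Phi$ at the solutions of $z^m=w^n$ show that this is sharp.

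Some lower bound on $r^N$ is necessary. Evaluating $|\Phi|\le1$ where $z^m=w^n$ gives $\kappa_N(r)\le r^{N/2}$, whereas a $2\times2$ Jordan block gives $K_2(r)>4/3$ \cite[proof of Theorem 1.2]{bbc}. The formula therefore fails when $r^N\le16/9$. We have not computed a value of $R$, and we do not determine $K_N(r)$ below the threshold.

\end{document}
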